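\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[sans]{dsfont}
\usepackage{cite}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmq}{\mathrm{q}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\rmm}{\mathrm{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ga}{\Gamma^{\mathrm{acc}}}
\newcommand{\ca}{\chi^{\mathrm{acc}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
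\newcommand{\openone}{\mathds1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An optimal bound on the information gain in \\ quantum continual measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barchielli and Lupieri bounded the information gain of a continual measurement by means of
Holevo quantities. We turn their inequality into an identity and deduce that the bound remains
true with accessible informations in place of the Holevo quantities. The new rate is optimal
among those determined by the a priori state and the back-action on it. In finite dimension it
is strictly smaller than the old rate, when that is finite, unless these data commute. The ratio
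of the two rates can be arbitrarily large.
\end{abstract}

\section{Entropies and channels}\label{sec:intro}

When a quantum system is observed continuously, its memory shows up as correlations among the
increments of the output. Barchielli and Lupieri \cite{BL} took the total amount of these
correlations, a mutual entropy $I_t=S_\rmc(p_t\|q_t)$, as the information gained up to time $t$.
Their main result can be written as $\dot I_t\leq \Gamma_t-\dot\chi_t$. Here $\chi_t$ is the
Holevo quantity \cite{Hol73} of the a posteriori states and $\Gamma_t$ is the Holevo quantity
created per unit time when the apparatus acts on the a priori state. Our purpose is to find what
is lost in this inequality, and the best rate that can stand in place of $\Gamma_t$.

The entropy balance of monitored systems has been studied further since then. The increment of
$\chi_t$ is split into a gain and a loss in Refs.\ \cite{LPB22,Wer26}, and the rate of change of
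the entropy of the a posteriori states under homodyne detection is computed in Ref.\
\cite{GA24}. These works concern quantities of the type appearing on the right of the inequality;
we know of none that lowers the bound. Here we read the output backwards in time. This gives an
exact formula containing the old bound (Theorem \ref{th:exact}), a bound with accessible
informations (Theorem \ref{th:main}) and its optimality (Theorem \ref{th:opt}). All three hold in
any dimension, for diffusive and counting outputs and for time dependent coefficients. For
stationary finite-dimensional systems we also obtain a necessary and sufficient condition for
equality in the old bound (Theorem \ref{th:stat}).

Computing a path entropy in reversed time is an idea of F\"ollmer \cite{Fol85}, and Newton
\cite{New07} studied the information flows of classical filters under time reversal. Quantum
retrodiction by operators propagated backwards is developed in Refs.\ \cite{PBJ02,GJM13}.

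\subsection{Relative entropy and the Kubo--Mori form}

Hilbert spaces are complex and separable, and $\calT(\calH)$ is the trace class on $\calH$. We
write $S_\rmq(\rho)$ for the von Neumann entropy and $S_\rmq(\cdot\|\cdot)$,
$S_\rmc(\cdot\|\cdot)$ for the quantum and classical relative entropies. Our conventions are
$0\cdot\infty=0$, $0/0=0$ and $c/0=+\infty$ for $c>0$.

Let $V,Z\geq0$ and $U=U^*$ be of trace class. Let $z_a$ be the eigenvalues of $Z$ and $U_{ab}$
the entries of $U$ in an eigenbasis of $Z$. We set
\begin{align}
D(V\|Z)&:=\Tr\{V\ln V-V\ln Z-V+Z\},
\\ \label{eq:K}
K(Z;U)&:=\int_0^1\rmd\theta\sum_{a,b}\frac{|U_{ab}|^2}{\theta z_a+(1-\theta)z_b}\,.
\end{align}
Both take values in $[0,+\infty]$. On states $D$ is the relative entropy, while $K$ is the
Kubo--Mori form; for numbers, $K(z;u)=u^2/z$.

For matrices we need three elementary facts. First, at $Z>0$ the function
$\Xi(Z):=\Tr\{Z\ln Z\}$ has Hessian form $K(Z;\cdot)$, and Taylor's formula reads
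\begin{multline}\label{eq:taylor}
D(V\|Z)=\Xi(V)-\Xi(Z)-\Xi'(Z)[V-Z]
\\ {}=\int_0^1(1-\theta)\,K\big(Z+\theta(V-Z);V-Z\big)\,\rmd\theta .
\end{multline}
Second, for $Z\geq0$ and $\epsilon\downarrow0$,
\begin{equation}\label{eq:eps}
K(Z+\epsilon;U)\uparrow K(Z;U),\qquad D(V+\epsilon\|Z+\epsilon)\uparrow D(V\|Z).
\end{equation}
The limits follow from the definitions and the monotonicity from \eqref{eq:K} and
\eqref{eq:taylor}. Third, for $n\in\mathbb R$ and $\nu\geq0$,
\begin{equation}\label{eq:centre}
\begin{split}
K(Z;U+nZ)&=K(Z;U)+2n\Tr U+n^2\Tr Z,
\\
D(\nu V\|Z)&=\nu D(V\|Z)+\nu\ln\nu\,\Tr V+(1-\nu)\Tr Z .
\end{split}
\end{equation}

\subsection{Channels and POV measures}

A \emph{channel} is a completely positive map $\Lambda$ from $\calT(\calH)$ into
$L^1\big(\Omega,\calF,Q;\calT(\calH')\big)$ with $\E_Q[\Tr\Lambda[\rho]]=\Tr\rho$. The letter
$\Psi$ is reserved for non-random channels $\calT(\calH)\to\calT(\calH')$.

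The functions $D$ and $K$ are lower semicontinuous in trace norm, and every channel satisfies
\begin{equation}\label{eq:mono}
\E_Q\big[D(\Lambda[V]\|\Lambda[Z])\big]\leq D(V\|Z),\qquad
\E_Q\big[K(\Lambda[Z];\Lambda[U])\big]\leq K(Z;U).
\end{equation}
For $D$ see \cite{OhyP93}, Chapter 5. For $K$ the usual argument is as follows. The sum in
\eqref{eq:K} is the supremum of
$2\RE\Tr\{X^*U\}-\theta\Tr\{ZXX^*\}-(1-\theta)\Tr\{ZX^*X\}$ over bounded $X$, or over finite
matrices with rational entries in a fixed basis. Fatou's lemma gives the semicontinuity. The
Schwarz inequality for $\Lambda^*$, applied to random $X$ with finitely many values, gives
\eqref{eq:mono}.

A \emph{finite POV measure} $M=\{M_x\}_{x\in\sfX}$ is a finite family of positive operators with
sum $\openone$. It defines the channel $\Psi_M[\rho]:=\operatorname{diag}(\Tr\{M_x\rho\})$.

\section{Continual measurements}

\subsection{The linear equation and the physical law}

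The model is the one of Ref.\ \cite{BL}, to which, together with \cite{BarB91,BarH95}, we refer
for the facts recalled in this subsection. The system has Hilbert space $\calH$, of dimension
$d\leq\infty$. We are given finitely many bounded operators $H(t)=H(t)^*$, $L_l(t)$, $R_j(t)$ and
completely positive maps $\calJ_k(t)$ on $\calT(\calH)$; we put
$J_k(t):=\calJ_k(t)^*[\openone]$. These operators, their adjoints and the maps $\calJ_k$ are
strongly left continuous with right limits. Omitting the time argument, we define
$\calR_j[\rho]:=R_j\rho+\rho R_j^*$ and
\begin{multline*}
\calL[\rho]:=-\rmi[H,\rho]+\sum_lL_l\rho L_l^*+\sum_jR_j\rho R_j^*+\sum_k\calJ_k[\rho]
\\ {}-\frac12\Big\{\sum_lL_l^*L_l+\sum_jR_j^*R_j+\sum_kJ_k\,,\,\rho\Big\}.
\end{multline*}

Under a probability $Q$, let $W_j$ and $N_k$ be independent standard Wiener and Poisson
processes. Unit intensities are no restriction, as the physical law does not depend on them. The
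increments in $(s,t]$ generate the $\sigma$-algebra $\calF^s_t$. The linear equation is
\begin{multline}\label{eq:linear}
\rmd\sigma_t=\calL(t)[\sigma_{t_-}]\rmd t+\sum_j\calR_j(t)[\sigma_{t_-}]\rmd W_j(t)
\\ {}+\sum_k\big(\calJ_k(t)[\sigma_{t_-}]-\sigma_{t_-}\big)\big(\rmd N_k(t)-\rmd t\big),
\end{multline}
with a non-random initial state $\sigma_0$. Its solution map $\Lambda^s_t$ from time $s$ to time
$t$ is an $\calF^s_t$-measurable channel, and $\Lambda^s_t=\Lambda^u_t\Lambda^s_u$ for
$s\leq u\leq t$.

The physical law $P$ of the output $(W,N)$ has density $p_t:=\Tr\sigma_t$ on $\calF^0_t$. The a
posteriori state is $\rho_t:=\sigma_t/p_t$. The a priori state $\eta_t:=\E_Q[\sigma_t]$ evolves by
the propagator $\calU(t,s)$ generated by $\calL(t)$, and
\begin{equation}\label{eq:past}
\E_Q[\sigma_T|\calF^t_T]=\Lambda^t_T[\eta_t].
\end{equation}
Under $P$, the process $W_j$ has drift $m_j(t):=\Tr\calR_j(t)[\rho_{t_-}]$ and $N_k$ has
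intensity $\mu_k(t):=\Tr\calJ_k(t)[\rho_{t_-}]$. Their means are
$n_j(t):=\Tr\calR_j(t)[\eta_t]$ and $\nu_k(t):=\Tr\calJ_k(t)[\eta_t]$.

For any state $\rho$, $\Tr\Lambda^s_t[\rho]$ is a Dol\'eans exponential with uniformly bounded
coefficients. Therefore, for $m\geq1$ and $0\leq s\leq t\leq T$,
\begin{equation}\label{eq:moments}
\E_Q\big[\|\Lambda^s_t[X]\|_1^m\big]\leq C_{m,T}\|X\|_1^m,\qquad X\in\calT(\calH).
\end{equation}

\subsection{The characteristic operator}\label{sec:char}

For real step functions $f_j,g_k$ we put
\begin{multline*}
\calE^s_t:=\exp\Big\{\sum_j\int_s^t\Big(f_j\,\rmd W_j-\frac12f_j^2\,\rmd u\Big)
-\sum_k\int_s^tg_k\,\rmd u\Big\}
\\ {}\times\prod_k\prod_{s<u\leq t}\big(1+g_k(u)\Delta N_k(u)\big).
\end{multline*}
The variables $\calE^0_T$ are total in $L^2(\Omega,\calF^0_T,Q)$. By It\^o's product rule and
\eqref{eq:linear}, $G(t,s)[\rho]:=\E_Q\big[\calE^s_t\Lambda^s_t[\rho]\big]$ is the propagator
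generated by $\calL(t)+\calB(t)$, where
\[
\calB(t):=\sum_jf_j(t)\calR_j(t)+\sum_kg_k(t)\big(\calJ_k(t)-\id\big).
\]
Duhamel's formula then gives
\begin{equation}\label{eq:duhamel}
G(T,0)[\eta_0]=\eta_T+\int_0^TG(T,t)\calB(t)[\eta_t]\,\rmd t .
\end{equation}

\section{Information gain and retrodiction}

\subsection{The mutual entropies}

Let $q_t:=q^0_t$, where
\begin{multline}\label{eq:q}
q^s_t:=\exp\Big\{\sum_j\int_s^t\Big(n_j\,\rmd W_j-\frac12n_j^2\,\rmd u\Big)
\\ {}+\sum_k\int_s^t\big(\ln\nu_k\,\rmd N_k+(1-\nu_k)\rmd u\big)\Big\}.
\end{multline}
Under the density $q_t$ the output has independent increments and the same means as under $P$.
The \emph{information gain} is $I_t:=S_\rmc(p_t\|q_t)$. By Proposition 4 of \cite{BL},
\begin{equation}\label{eq:forward}
I_T=\int_0^T\Big(\frac12\sum_j\Var_P[m_j(t)]
+\sum_k\E_P\Big[\mu_k(t)\ln\frac{\mu_k(t)}{\nu_k(t)}\Big]\Big)\rmd t<+\infty .
\end{equation}

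For a channel $\Psi$ we set $\chi_t(\Psi):=\E_P\big[S_\rmq(\Psi[\rho_t]\|\Psi[\eta_t])\big]$.
The Holevo quantity and the \emph{accessible information} of the a posteriori states are
\begin{equation}
\chi_t:=\chi_t(\id),\qquad \ca_t:=\sup_M\chi_t(\Psi_M).
\end{equation}
Suprema over $M$ always run over finite POV measures. We have
$0\leq\ca_t\leq\chi_t\leq S_\rmq(\eta_t)$ and $\chi_0=0$.

\subsection{The information carried by the back-action}

When the system is in its a priori state, an increment of $W_j$ displaces it in the direction
$A_j(t)$ and a count of type $k$ sends it to $\tau_k(t)$, where
\begin{equation}
A_j(t):=\calR_j(t)[\eta_t]-n_j(t)\eta_t\,,\qquad \tau_k(t):=\frac{\calJ_k(t)[\eta_t]}{\nu_k(t)}\,.
\end{equation}
We put $\tau_k(t):=\eta_t$ if $\nu_k(t)=0$. For a positive linear map $\Theta$ let
\begin{equation}\label{eq:Phi}
\Phi_t(\Theta):=\frac12\sum_jK\big(\Theta[\eta_t];\Theta[A_j(t)]\big)
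+\sum_k\nu_k(t)\,D\big(\Theta[\tau_k(t)]\big\|\Theta[\eta_t]\big).
\end{equation}
Only finitely many values of $\Theta$ enter, so the definition applies also to a random
$\Theta$. The two rates to be compared are
\begin{equation}
\Gamma_t:=\Phi_t(\id),\qquad \Ga_t:=\sup_M\Phi_t(\Psi_M).
\end{equation}
By \eqref{eq:mono}, $\Ga_t\leq\Gamma_t$. Both are determined by the coefficients and by the
solution of the master equation. Explicitly,
\begin{multline}\label{eq:Gacc}
\Ga_t=\sup_M\sum_x\bigg(\frac12\sum_j\frac{(\Tr\{M_xA_j(t)\})^2}{\Tr\{M_x\eta_t\}}
\\ {}+\sum_k\nu_k(t)\Tr\{M_x\tau_k(t)\}\ln\frac{\Tr\{M_x\tau_k(t)\}}{\Tr\{M_x\eta_t\}}\bigg).
\end{multline}

\begin{remark}\label{rem:meas}
Outside a countable set of times, $\eta_t$, $A_j(t)$ and $\calJ_k(t)[\eta_t]$ are continuous in
trace norm, so all the functions $t\mapsto\Phi_t(\Psi_M)$ are lower semicontinuous there. By
Lindel\"of's theorem there is one sequence $M^1,M^2,\ldots$ with
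$\Ga_t=\sup_i\Phi_t(\Psi_{M^i})$ at all these times. In particular $\Ga_t$ is measurable.
\end{remark}

Theorem 6 of \cite{BL} bounds $\dot I_t$ by
$\frac{\rmd}{\rmd t}\E_P[S_\rmq(\rho_t)]-\frac{\rmd}{\rmd u}\E_P[S_\rmq(\rho^t_u)]\big|_{u=t^+}$,
where $\rho^t_u$ is $\Lambda^t_u[\eta_t]$ normalized. The first derivative equals
$\frac{\rmd}{\rmd t}S_\rmq(\eta_t)-\dot\chi_t$. The second is computed in the proof of
Proposition 7 of \cite{BL} and equals $\frac{\rmd}{\rmd t}S_\rmq(\eta_t)-\Gamma_t$. So the known
bound is
\begin{equation}\label{eq:old}
\dot I_t\leq\Gamma_t-\dot\chi_t\,.
\end{equation}

\subsection{The output in reversed time}

Fix $T$. Under $Q$, the processes
\[
\bar W_j(r):=W_j(T)-W_j(T-r),\qquad \bar N_k(r):=N_k(T)-N_k\big((T-r)_-\big),
\]
with $0\leq r\leq T$, are again independent standard Wiener and Poisson processes. Their augmented
natural filtration is $\calF^{T-r}_T$, up to null sets. For a channel $\Psi$ into a matrix algebra
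and $t=T-r$ we set
\begin{gather*}
Z_r:=\Psi\Lambda^t_T[\eta_t],
\\
U_j(r):=\Psi\Lambda^t_T\calR_j(t)[\eta_t],\qquad V_k(r):=\Psi\Lambda^t_T\calJ_k(t)[\eta_t].
\end{gather*}

\begin{lemma}\label{lem:back}
In the reversed filtration $Z$ is a positive matrix valued martingale. With a c\`adl\`ag version
of $Z$ and predictable versions of $U_j$ and $V_k\geq0$,
\begin{equation}\label{eq:back}
Z_r=\Psi[\eta_T]+\sum_j\int_0^rU_j(v)\,\rmd\bar W_j(v)
+\sum_k\int_0^r\big(V_k(v)-Z_{v_-}\big)\big(\rmd\bar N_k(v)-\rmd v\big).
\end{equation}
\end{lemma}

\begin{proof}
The martingale property is \eqref{eq:past}. By \eqref{eq:moments}, $U_j$ and $V_k$ are bounded
functions of $r$ with values in the separable space $L^2(\Omega,\calF^0_T,Q)$. They are weakly
measurable, because $\E_Q[\calE^0_TU_j(r)]=\Psi G(T,t)\calR_j(t)[\eta_t]$, and similarly for
$V_k$. Hence they are measurable. Being adapted, they agree with predictable processes outside a
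$\rmd r\otimes Q$-null set. So the right side of \eqref{eq:back} is a square integrable
martingale $Y_r$.

The process $r\mapsto\calE^{T-r}_T$ is the Dol\'eans exponential of the reversed noises with
coefficients $f_j(T-r)$, $g_k(T-r)$. The It\^o isometry and \eqref{eq:duhamel} give
\begin{align*}
\E_Q[\calE^0_TY_T]&=\Psi[\eta_T]+\int_0^T\E_Q\big[\calE^t_T\,\Psi\Lambda^t_T\calB(t)[\eta_t]\big]
\rmd t
\\
&=\Psi G(T,0)[\eta_0]=\E_Q[\calE^0_TZ_T].
\end{align*}
By totality $Y_T=Z_T$, and the two martingales coincide.
\end{proof}

\subsection{An exact formula}

\begin{theorem}[The retrodictive formula]\label{th:exact}
For every $T\geq0$ and every channel $\Psi:\calT(\calH)\to\calT(\calH')$ we have, in
$[0,+\infty]$,
\begin{equation}\label{eq:exact}
I_T+\chi_T(\Psi)=\int_0^T\E_Q\big[\Phi_t(\Psi\Lambda^t_T)\big]\,\rmd t .
\end{equation}
\end{theorem}

\begin{proof}
Let first $\dim\calH'<\infty$. For $\epsilon>0$ we apply It\^o's formula to $\Xi(Z_r+\epsilon)$,
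using Lemma \ref{lem:back}. The integrands of the stochastic integrals are bounded by polynomials
in the norms of $Z,U_j,V_k$. By \eqref{eq:moments} these integrals have mean zero. At a jump of
$\bar N_k$ the process $Z$ moves to $V_k$. So, by \eqref{eq:taylor},
\begin{multline*}
\E_Q[\Xi(Z_T+\epsilon)]-\Xi(Z_0+\epsilon)
\\ {}=\int_0^T\E_Q\Big[\frac12\sum_jK\big(Z_r+\epsilon;U_j(r)\big)
+\sum_kD\big(V_k(r)+\epsilon\big\|Z_r+\epsilon\big)\Big]\rmd r .
\end{multline*}
We let $\epsilon\downarrow0$, by dominated convergence on the left and by \eqref{eq:eps} and
monotone convergence on the right. Since $Z_T=p_T\Psi[\rho_T]$ and $Z_0=\Psi[\eta_T]$, the left
side becomes $\E_P[\ln p_T]+\chi_T(\Psi)$.

On the right we insert $U_j=\Psi\Lambda^t_T[A_j]+n_jZ$ and $V_k=\nu_k\Psi\Lambda^t_T[\tau_k]$.
Using \eqref{eq:centre}, $\Tr A_j=0$ and $\E_Q\big[\Tr\Psi\Lambda^t_T[X]\big]=\Tr X$, we obtain
\[
\int_0^T\E_Q\big[\Phi_t(\Psi\Lambda^t_T)\big]\rmd t
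+\int_0^T\Big(\frac12\sum_jn_j^2+\sum_k(\nu_k\ln\nu_k+1-\nu_k)\Big)\rmd t .
\]
By \eqref{eq:q} the last integral is the finite number $\E_P[\ln q_T]$. Subtracting it from both
sides gives \eqref{eq:exact}.

If $\dim\calH'=\infty$, take finite rank projections $E_n\uparrow\openone$ and the channels
$\Theta_n[X]:=E_nXE_n\oplus\Tr\{(\openone-E_n)X\}$. Each $\Theta_n$ factors through
$\Theta_{n+1}$, and $\Theta_n[X]\to X\oplus0$ in trace norm. By \eqref{eq:mono} and lower
semicontinuity, the values of $D$ and $K$ on images under $\Theta_n$ increase to their values on
the original operators. So \eqref{eq:exact} for $\Psi$ follows from \eqref{eq:exact} for
$\Theta_n\Psi$ by monotone convergence.
\end{proof}

The two extreme choices are $\Psi=\Tr$ and $\Psi=\id$. With
\[
\gamma(t,T):=\E_Q\big[\Phi_t(\Tr\circ\Lambda^t_T)\big],\qquad
\Gamma(t,T):=\E_Q\big[\Phi_t(\Lambda^t_T)\big]
\]
they give
\begin{equation}\label{eq:two}
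I_T=\int_0^T\gamma(t,T)\,\rmd t,\qquad I_T+\chi_T=\int_0^T\Gamma(t,T)\,\rmd t .
\end{equation}
Formula \eqref{eq:forward} measures how well the past output predicts the increment at time $t$.
The quantity $\gamma(t,T)$ measures how well the later output detects the back-action of that
increment.

\begin{cor}[The defect in the known bound]\label{cor:defect}
The function $T\mapsto\Gamma(t,T)$ is non-increasing and $\Gamma(t,t)=\Gamma_t$. If
$\int_0^T\Gamma_t\,\rmd t<\infty$, then for $0\leq s\leq T$
\begin{multline}\label{eq:defect}
\int_s^T\Gamma_t\,\rmd t-(\chi_T-\chi_s)-(I_T-I_s)
\\ {}=\int_0^s\big(\Gamma(t,s)-\Gamma(t,T)\big)\rmd t
+\int_s^T\big(\Gamma_t-\Gamma(t,T)\big)\rmd t\geq0 .
\end{multline}
\end{cor}

\begin{proof}
For $t\leq u\leq T$ the channel $\Lambda^u_T$ is independent of $\calF^t_u$. Conditioning on
$\calF^t_u$ and using \eqref{eq:mono}, we get $\Gamma(t,T)\leq\Gamma(t,u)$. Now subtract the
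second of Eqs.\ \eqref{eq:two} at time $s$ from the same equation at time $T$.
\end{proof}

The integrated form of \eqref{eq:old} is what remains when the two non-negative integrals in
\eqref{eq:defect} are dropped.

\section{The optimal bound on the increments of $S_\rmc(p_t\|q_t)$}

\subsection{The main bound}

Observing the output in $(t,T]$ and then measuring $M$ is a single measurement on the system at
time $t$. Its POV measure $E^t$ is defined, for $C\in\calF^t_T\otimes2^{\sfX}$, by
\[
\Tr\{E^t(C)\rho\}=\sum_x\E_Q\big[1_C(\cdot,x)\Tr\{M_x\Lambda^t_T[\rho]\}\big].
\]
A finite measurable partition $\pi=\{C_i\}$ of $\Omega\times\sfX$ gives the finite POV measure
$E^t(\pi):=\{E^t(C_i)\}$.

\begin{lemma}\label{lem:coarse}
For $0\leq t\leq T$ and every finite POV measure $M$,
\begin{equation}\label{eq:coarse}
\E_Q\big[\Phi_t(\Psi_M\Lambda^t_T)\big]=\sup_\pi\Phi_t\big(\Psi_{E^t(\pi)}\big)\leq\Ga_t .
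\end{equation}
In particular $T\mapsto\gamma(t,T)$ is non-decreasing and bounded by $\Ga_t$.
\end{lemma}

\begin{proof}
For $z\geq0$, $u_j\in\mathbb R$, $v_k\geq0$ let
\begin{equation}\label{eq:phi}
\varphi(z,u,v):=\frac12\sum_j\frac{u_j^2}{z}+\sum_k\nu_k(t)\Big(v_k\ln\frac{v_k}{z}-v_k+z\Big).
\end{equation}
This is the supremum of the linear forms
\[
\sum_j\Big(f_ju_j-\frac12f_j^2z\Big)+\sum_k\nu_k(t)\big(g_kv_k-(\rme^{g_k}-1)z\big)
\]
over rational numbers $f_j,g_k$. We list these forms as $l_1=0,l_2,l_3,\ldots$

Let $y(\omega,x)$ be the vector of the values of $\Tr\{M_x\Lambda^t_T[\,\cdot\,]\}$ on $\eta_t$,
$A_j(t)$, $\tau_k(t)$. With integrals taken against the product of $Q$ and the counting measure,
the left side of \eqref{eq:coarse} is $\int\varphi(y)$, while
$\Phi_t(\Psi_{E^t(\pi)})=\sum_i\varphi\big(\int_{C_i}y\big)$. The second quantity is at most the
first, because $\varphi$ is a supremum of linear forms. Conversely, let $C_i$, $i\leq n$, be the
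set where $i$ is the first index attaining $\max_{i\leq n}l_i(y)$. Then
\[
\int\max_{i\leq n}l_i(y)=\sum_il_i\Big(\int_{C_i}y\Big)\leq\sum_i\varphi\Big(\int_{C_i}y\Big),
\]
and the left side increases to $\int\varphi(y)$. For the last statement take $M=\{\openone\}$ and
note that the family of partitions grows with $T$.
\end{proof}

\begin{theorem}[The bound with accessible informations]\label{th:main}
For $0\leq s\leq T$,
\begin{equation}\label{eq:main}
I_T+\ca_T\leq I_s+\ca_s+\int_s^T\Ga_t\,\rmd t .
\end{equation}
In particular $I_T+\ca_T\leq\int_0^T\Ga_t\,\rmd t$. If $\Ga_t$ is locally integrable, then $\ca_t$
is finite and almost everywhere differentiable, and
\begin{equation}\label{eq:maindiff}
0\leq\frac{\rmd\ }{\rmd t}\,S_\rmc(p_t\|q_t)\leq\Ga_t-\frac{\rmd\ }{\rmd t}\,\ca_t
\qquad\text{for almost every }t.
\end{equation}
\end{theorem}

\begin{proof}
Fix $M$ and consider the probability densities
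$z_t(\omega,x):=\Tr\{M_x\Lambda^t_T[\eta_t]\}$ on $\Omega\times\sfX$. By \eqref{eq:past}, the
marginals of $z_0$ on $\calF^0_s$ and on $\calF^s_T\otimes2^{\sfX}$ are $p_s$ and $z_s$. The
density $q_Tz_T=q_s\cdot q^s_Tz_T$ is a product for this splitting. The chain rule for the
relative entropy gives
\begin{equation}\label{eq:chain}
S_\rmc(z_0\|q_Tz_T)=S_\rmc(p_s\|q_s)+S_\rmc(z_0\|p_sz_s)+S_\rmc(z_s\|q^s_Tz_T).
\end{equation}
The left side is $I_T+\chi_T(\Psi_M)$ and the first term on the right is $I_s$.

The second term is the mutual information between the output up to time $s$ and the pair formed
by the later output and $x$. It is the supremum of the mutual informations obtained by replacing
this pair with its cell in a finite partition $\pi$ \cite{Pin64}. Given $\calF^0_s$, the cell $C_i$
has probability $\Tr\{E^s(C_i)\rho_s\}$. Hence the second term equals
$\sup_\pi\chi_s(\Psi_{E^s(\pi)})\leq\ca_s$.

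The third term is the analogue of the left side for the measurement started at time $s$ in the
state $\eta_s$. That measurement has the same $\eta_t$ and $\Phi_t$ for $t\geq s$. By Theorem
\ref{th:exact} and Lemma \ref{lem:coarse}, the third term is at most $\int_s^T\Ga_t\,\rmd t$.

Taking the supremum over $M$ we get \eqref{eq:main}. If $\Ga_t$ is locally integrable,
\eqref{eq:main} says that $\int_0^T\Ga_t\,\rmd t-I_T-\ca_T$ is finite and non-decreasing in $T$.
Together with \eqref{eq:forward}, this gives \eqref{eq:maindiff}.
\end{proof}

\begin{remark}
When the quantities are finite, the bound on $I_T$ given by \eqref{eq:old} exceeds the one given by
\eqref{eq:main} by
\[
\int_0^T(\Gamma_t-\Ga_t)\,\rmd t-(\chi_T-\ca_T).
\]
The first term accumulates in time, while the second is at most $S_\rmq(\eta_T)\leq\ln d$. We do
not claim that the difference is positive for small $T$. The refinement of \eqref{eq:old} which
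holds at all times is \eqref{eq:defect}.
\end{remark}

\subsection{Optimality of the rate}

A counter with $\tau_k(t)=\eta_t$ has no back-action on the a priori state and does not
contribute to \eqref{eq:Phi}. By a \emph{neutral extension} of a measurement we mean one obtained
by adding finitely many such counters, without altering the states $\eta_t$. A neutral extension
has the same functional $\Phi_t$, hence the same $\Gamma_t$ and $\Ga_t$.

\begin{theorem}\label{th:opt}
For every continual measurement and every $T$, the supremum of $I_T$ over its neutral extensions
is exactly $\int_0^T\Ga_t\,\rmd t$.
\end{theorem}

\begin{proof}
Theorem \ref{th:main} bounds the supremum from above. For the converse, let $t\mapsto M(t)$ be a
left continuous step function whose values are POV measures on one finite set $\sfX$. For
$\kappa>0$ we add the counters
\[
\calJ_x(t)[\rho]:=\kappa\Tr\{M_x(t)\rho\}\,\eta_t\,,\qquad x\in\sfX .
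\]
They add $\kappa(\eta_t\Tr\rho-\rho)$ to $\calL(t)[\rho]$, and this vanishes at $\rho=\eta_t$. So
the extension is neutral. We mark its quantities by $\kappa$.

We apply Section \ref{sec:char} to the extension, with $g_x=-1$ for the new counters and all the
other test functions zero. This shows that the mean of $\Lambda^{\kappa,t}_u$ on the event of no
new count in $(t,u]$ is $\rme^{-\kappa(u-t)}\calU(u,t)$. Let $C_x$ be the event that there is a new
count in $(t,T]$ and that the first one is of type $x$. If the state at time $t$ is $\rho$, the
probability of $C_x$ is therefore
\[
\int_t^T\kappa\,\rme^{-\kappa(u-t)}\Tr\{M_x(u)\,\calU(u,t)[\rho]\}\,\rmd u .
\]
As $\kappa\to\infty$ this tends to $\Tr\{M_x(t)\rho\}$, provided $t<T$ is not a jump time of
$M$. We apply Lemma \ref{lem:coarse} to the partition formed by the $C_x$ and the complement of
their union. Since $\varphi$ is non-negative and lower semicontinuous, we get
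$\liminf_\kappa\gamma^\kappa(t,T)\geq\Phi_t(\Psi_{M(t)})$. By \eqref{eq:two} and Fatou's lemma,
\begin{equation}\label{eq:liminf}
\liminf_{\kappa\to\infty}I^\kappa_T\geq\int_0^T\Phi_t(\Psi_{M(t)})\,\rmd t .
\end{equation}

It remains to choose $M(t)$. With the $M^i$ of Remark \ref{rem:meas}, the integral of
$\max_{i\leq n}\min\{n,\Phi_t(\Psi_{M^i})\}$ over $[0,T]$ increases to $\int_0^T\Ga_t\,\rmd t$. For
fixed $n$, the first maximizing index is a measurable function of $t$ with finitely many values.
So it agrees with a step function $i(t)$ outside a set of arbitrarily small measure. We take
$M(t)=M^{i(t)}$, adding zero operators to have a common outcome set. As the truncated integrand
is bounded by $n$, the supremum of the right side of \eqref{eq:liminf} is
$\int_0^T\Ga_t\,\rmd t$.
\end{proof}

\begin{remark}
Suppose that a bound $I_T\leq\int_0^TB_t\,\rmd t-\zeta_T$, with $\zeta_T\geq0$, holds for all
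measurements, and that the rate $B_t$ is unchanged by neutral extensions. The bound
\eqref{eq:old} is of this kind. Theorem \ref{th:opt} forces
$\int_0^TB_t\,\rmd t\geq\int_0^T\Ga_t\,\rmd t$ for every measurement and every $T$. This is the
sense in which $\Ga_t$ is optimal.
\end{remark}

\subsection{Explicit estimates of the rate}

We fix a time and omit it from the notation. Let $\lambda_a$ be the eigenvalues of $\eta$. In an
eigenbasis of $\eta$, the quantum Fisher matrix of the directions $A_j$ is
\begin{equation}
F_{jj'}:=\sum_{a,b}\frac{2\RE\big[(A_j)_{ab}(A_{j'})_{ba}\big]}{\lambda_a+\lambda_b}\,.
\end{equation}
Let $\beta_1\geq\beta_2\geq\cdots$ be its eigenvalues, followed by zeros. The measured relative
entropy is $S_\rmm(\tau\|\eta):=\sup_MS_\rmq(\Psi_M[\tau]\|\Psi_M[\eta])$. The next proof adapts
the inequalities of Braunstein and Caves \cite{BC94} and of Gill and Massar \cite{GM00}.

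\begin{prop}\label{prop:explicit}
We have
\begin{gather}\label{eq:sandwich}
\max\Big\{\frac{\beta_1}2,\,\max_k\nu_kS_\rmm(\tau_k\|\eta)\Big\}\leq\Ga\leq
\frac12\sum_{i<d}\beta_i+\sum_k\nu_kS_\rmm(\tau_k\|\eta)\leq\Gamma,
\\ \label{eq:variance}
\frac12\sum_i\beta_i\leq2\sum_j\big(\Tr\{R_j^*R_j\eta\}-|\Tr\{R_j\eta\}|^2\big).
\end{gather}
If there are no counters, and there is one diffusive output or $d=2$, then $\Ga=\beta_1/2$. If the
only output is one counter, then $\Ga=\nu S_\rmm(\tau\|\eta)$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the real Hilbert space obtained from the bounded self-adjoint operators with
the form $\langle X,Y\rangle:=\RE\Tr\{\eta XY\}$. With $r_j:=\Tr\{R_j\eta\}$, the Schwarz
inequality gives
\[
(\Tr\{XA_j\})^2=\big(2\RE\Tr\{X(R_j-r_j)\eta\}\big)^2
\leq4\langle X,X\rangle\big(\Tr\{R_j^*R_j\eta\}-|r_j|^2\big).
\]
So $\Tr\{XA_j\}=\langle X,\ell_j\rangle$ for some $\ell_j\in\mathcal K$, which is orthogonal to
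$\openone$. Testing on finite matrices, we find that $\ell_j$ has entries
$2(A_j)_{ab}/(\lambda_a+\lambda_b)$. Hence $F$ is the Gram matrix of the $\ell_j$, and
\eqref{eq:variance} follows.

Given $M$, define an operator on $\mathcal K$ by
$\Pi X:=\sum_xM_x\langle M_x,X\rangle/\Tr\{M_x\eta\}$, omitting the terms with zero denominator.
The diffusive part of \eqref{eq:Gacc} is $\frac12\sum_j\langle\ell_j,\Pi\ell_j\rangle$. From
$\langle M_x,X\rangle^2\leq\Tr\{\eta M_x\}\Tr\{\eta XM_xX\}$ we get $0\leq\Pi\leq1$. Moreover
$\Pi\openone=\openone$, and the trace of $\Pi$ is
\[
\sum_x\frac{\Tr\{\eta M_x^2\}}{\Tr\{\eta M_x\}}\leq\sum_x\|M_x\|\leq d .
\]
So the restriction of $\Pi$ to $\openone^\perp$ lies between $0$ and $1$ and has trace at most
$d-1$. The operator $\sum_j|\ell_j\rangle\langle\ell_j|$ has the same non-zero eigenvalues as $F$.
Therefore $\sum_j\langle\ell_j,\Pi\ell_j\rangle\leq\sum_{i<d}\beta_i$, which gives the middle
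inequality in \eqref{eq:sandwich}.

The last inequality follows from $S_\rmm\leq S_\rmq$ and from $F_{jj}\leq K(\eta;A_j)$, which holds
because the logarithmic mean is at most the arithmetic mean.

For the first one, let $X$ have finite spectrum and $\langle X,X\rangle=1$, and let $M$ be its
spectral measure. Then $\Pi X=X$, so
$\sum_j\langle\ell_j,\Pi\ell_j\rangle\geq\sum_j\langle X,\ell_j\rangle^2$. Such $X$ are dense in
the unit sphere of $\mathcal K$, whence $\Ga\geq\beta_1/2$. The bound
$\Ga\geq\nu_kS_\rmm(\tau_k\|\eta)$ holds because all the terms in \eqref{eq:Phi} are non-negative.
\end{proof}

The next result extends to our rates the known fact that $S_\rmm<S_\rmq$ for non-commuting
faithful states \cite{BFT17}.

\begin{prop}\label{prop:strict}
Let $d<\infty$ and $\Gamma<\infty$. Then $\Ga=\Gamma$ if and only if the operators $\eta$, $A_j$,
$\tau_k$ all commute with each other.
\end{prop}

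\begin{proof}
If they commute, measure in a common eigenbasis. Conversely, assume $\Ga=\Gamma$. Since
$\Gamma<\infty$, the $A_j$ and $\tau_k$ live on the support of $\eta$. We restrict to it and assume
$\eta>0$.

The function $\phi(E):=\Phi(\Tr\{E\,\cdot\,\})$, $E\geq0$, is convex and positively homogeneous.
So splitting the $M_x$ into rank one pieces does not decrease $\Phi(\Psi_M)=\sum_x\phi(M_x)$. The
pairs $(E,\phi(E))$, with $E$ a rank one projection, form a compact set, whose convex hull is
compact too. Hence the supremum $\Ga$ is attained at some
$M_x=|\psi_x\rangle\langle\psi_x|$ with $\psi_x\neq0$.

For $\sigma>0$ and $X=X^*$, let $\ell$ solve $\sigma\ell+\ell\sigma=2X$. Then
$\langle\psi_x|X\psi_x\rangle=\RE\langle\sigma^{1/2}\psi_x|\sigma^{1/2}\ell\psi_x\rangle$, so that
\begin{equation}\label{eq:twosteps}
K(\Psi_M[\sigma];\Psi_M[X])\leq\Tr\{\sigma\ell^2\}\leq K(\sigma;X).
\end{equation}
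The first step is the Schwarz inequality, and equality forces every $\psi_x$ to be an eigenvector
of $\ell$. The second step compares the arithmetic and logarithmic means of pairs of eigenvalues
of $\sigma$, and equality forces $[X,\sigma]=0$.

Since $\Phi(\Psi_M)=\Phi(\id)$, every single term of \eqref{eq:Phi} is preserved by $\Psi_M$. Thus
equality holds throughout \eqref{eq:twosteps} for $\sigma=\eta$, $X=A_j$. For $X=\tau_k-\eta$ we
write both relative entropies by means of \eqref{eq:taylor}. The two integrands are ordered and
continuous on $[0,1)$, so they agree at $\theta=0$. Again equality holds in \eqref{eq:twosteps}
with $\sigma=\eta$.

Hence all these $X$ commute with $\eta$, and the operators $\ell=\eta^{-1}X$ have the common
eigenvectors $\psi_x$, which span the space. So they commute with each other.
\end{proof}

\subsection{Stationary measurements}

Let the coefficients be constant and let the initial state $\eta$ satisfy $\calL[\eta]=0$. Then
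$\Gamma$ and $\Ga$ are constant, and $\gamma(t,T)$, $\Gamma(t,T)$ depend only on $T-t$. Dots now
denote right derivatives. By \eqref{eq:two} and Lemma \ref{lem:coarse},
$I_t=\int_0^t\gamma(0,r)\,\rmd r$ is convex, and in any dimension
\begin{equation}\label{eq:statbound}
\dot I_t\leq\dot I_\infty:=\lim_{r\to\infty}\gamma(0,r)\leq\Ga\qquad\text{for all }t\geq0 .
\end{equation}

When $d<\infty$ and $\eta,A_j,\tau_k$ commute, we denote by $E_i$ the joint spectral projections
of the operators $\eta^{-1}A_j$, $\eta^{-1}\tau_k$ on the support of $\eta$. We put
$w_i:=\Tr\{E_i\eta\}$ and $\eta^{(i)}:=E_i\eta/w_i$.

\begin{theorem}\label{th:stat}
For a stationary measurement with $d<\infty$ we have $\Gamma<\infty$ and, for $t>0$,
\begin{equation}\label{eq:stat}
\Gamma-\frac{S_\rmq(\eta)}t\leq\Gamma-\dot\chi_t\leq\Gamma,\qquad
t\dot I_\infty-S_\rmq(\eta)\leq I_t\leq t\dot I_\infty\,.
\end{equation}
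If $\eta,A_j,\tau_k$ do not all commute, the bound \eqref{eq:statbound} is strictly smaller than
the bound \eqref{eq:old} at every time $t>S_\rmq(\eta)/(\Gamma-\Ga)$. Moreover, the following are
equivalent:
\begin{enumerate}
\item[(a)] equality holds in \eqref{eq:old} for all $t$;
\item[(b)] $\dot I_\infty=\Gamma$;
\item[(c)] the operators $\eta,A_j,\tau_k$ commute, and the laws of the whole output on
$[0,\infty)$ for the initial states $\eta^{(i)}$ are mutually singular.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E_0$ be the projection on the kernel of $\eta$. The operator $E_0\calL[\eta]E_0=0$ is a sum of
positive terms, among which are $E_0R_j\eta R_j^*E_0$ and $E_0\calJ_k[\eta]E_0$. So the $A_j$ and
$\tau_k$ live on the support of $\eta$, and $\Gamma<\infty$.

By \eqref{eq:two}, $\chi_t=\int_0^t\big(\Gamma(0,r)-\gamma(0,r)\big)\rmd r$. The integrand is
non-increasing by Corollary \ref{cor:defect} and Lemma \ref{lem:coarse}. Thus $\chi_t$ is concave,
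with $0\leq\chi_t\leq S_\rmq(\eta)$, and so $0\leq\dot\chi_t\leq S_\rmq(\eta)/t$. It follows that
$\Gamma(0,r)$ decreases to $\dot I_\infty$, whence
\begin{equation}\label{eq:between}
t\dot I_\infty\leq I_t+\chi_t\leq t\Gamma .
\end{equation}
This proves \eqref{eq:stat}. The strict comparison follows from Proposition \ref{prop:strict}.

Condition (a) means $I_t+\chi_t=t\Gamma$ for all $t$. It implies (b) because $\chi_t$ is bounded,
and (b) implies it by \eqref{eq:between}. By \eqref{eq:statbound} and Proposition
\ref{prop:strict}, (b) implies the commutativity in (c).

Assume now this commutativity. Draw $i$ with probability $w_i$ and run the measurement from
$\eta^{(i)}$; the output then has law $P$. Let $\xi$ be the random vector of the eigenvalues of
$\eta^{-1}A_j$, $\eta^{-1}\tau_k$ on the range of $E_i$. It determines $i$. We discard the $k$ with
$\nu_k=0$, for which $\tau_k=\eta$. Then $h:=\varphi(1,\cdot,\cdot)$, with $\varphi$ from
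\eqref{eq:phi}, is continuous and strictly convex. The definition of $\Gamma$ and Bayes' rule give
\[
\Gamma=\E[h(\xi)],\qquad\gamma(0,t)=\E\big[h\big(\E[\xi|\calF^0_t]\big)\big].
\]
By martingale convergence and the strict form of Jensen's inequality, $\dot I_\infty=\Gamma$ if
and only if $\xi$ is almost surely a function of the whole output. This is the mutual singularity
in (c).
\end{proof}

The two monotone approximations $\gamma(0,r)\leq\dot I_\infty\leq\Gamma(0,r)$ are analogous to
Birch's bounds on the entropy rate of a function of a Markov chain \cite{Bir62}.

\subsection{Two examples}

Both examples are stationary, with $H=0$ and no counters. In both, the new bound is attained,
asymptotically or exactly, without any extension.

\subsubsection{Homodyne detection of a weakly pumped atom}

Take $d=2$, $R=\sqrt{1-\epsilon}\,|0\rangle\langle1|$ and $L=\sqrt\epsilon\,|1\rangle\langle0|$,
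with $0<\epsilon<1/2$. Then $\eta=\operatorname{diag}(1-\epsilon,\epsilon)$ and
$A=\epsilon\sqrt{1-\epsilon}\,\big(|0\rangle\langle1|+|1\rangle\langle0|\big)$. By Proposition
\ref{prop:explicit} and \eqref{eq:K},
\[
\Ga=2\epsilon^2(1-\epsilon),\qquad
\frac{\Gamma}{\Ga}=\frac1{2(1-2\epsilon)}\ln\frac{1-\epsilon}\epsilon\,.
\]

Since $\calL[A]=-A/2$, we have
$c(s):=\Tr\calR\,\rme^{s\calL}[A]=2\epsilon(1-\epsilon)\rme^{-s/2}$. Put
$Y:=\int_0^t\rme^{-s/2}\rmd W(s)$. The moment formulae obtained by expanding $G(t,0)$ to second
order in the test function give
\begin{gather*}
\E_Q\big[Y\Tr\Lambda^0_t[A]\big]=\int_0^t\rme^{-s/2}c(s)\,\rmd s
=2\epsilon(1-\epsilon)(1-\rme^{-t}),
\\
\E_P[Y^2]=\int_0^t\rme^{-s}\rmd s+2\int_0^t\rmd u\int_0^u\rmd s\;\rme^{-(s+u)/2}c(u-s)
\leq1+4\epsilon .
\end{gather*}
By the Schwarz inequality, the square of the first quantity is at most
$2\gamma(0,t)\E_P[Y^2]$. Letting $t\to\infty$ and using
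$(1-\epsilon)/(1+4\epsilon)\geq1-5\epsilon$, we get
\begin{equation}
(1-5\epsilon)\,\Ga\leq\dot I_\infty\leq\Ga .
\end{equation}
As $\epsilon\to0$ the new bound becomes exact, while the long time value of \eqref{eq:old} is too
large by a factor asymptotic to $\frac12\ln(1/\epsilon)$.

\subsubsection{Isotropic monitoring}

Let $2\leq d<\infty$. Let $R_1,\ldots,R_{d^2-1}$ be a Hilbert--Schmidt orthonormal basis of the
traceless self-adjoint matrices, with no $L_l$ and $\eta=\openone/d$. Then $A_j=2R_j/d$ and
$F_{jj'}=4\delta_{jj'}/d$. Hence $\Gamma=2(d^2-1)/d$, while \eqref{eq:sandwich} gives
$\Ga\leq2(d-1)/d$.

By \eqref{eq:forward}, $\dot I_t=2\big(\E_P[\Tr\rho_t^2]-1/d\big)$. Put
$\tilde R_j:=R_j-\Tr\{R_j\rho_t\}$. Under $P$ the a posteriori states satisfy \cite{BL}
\[
\rmd\rho_t=\calL[\rho_t]\rmd t+\sum_j\{\tilde R_j,\rho_t\}\big(\rmd W_j(t)-m_j(t)\rmd t\big).
\]
By It\^o's formula and the completeness of the basis, the drift of $\Tr\rho_t^2$ is
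\[
4\sum_j\Tr\{(\tilde R_j\rho_t)^2\}=4\big(1-2\Tr\rho_t^3+(\Tr\rho_t^2)^2\big)
\geq4(1-\Tr\rho_t^2)^2 .
\]
So $e(t):=1-\E_P[\Tr\rho_t^2]$ satisfies $\dot e\leq-4e^2$ and tends to zero. We conclude that
\begin{equation}
\dot I_\infty=\Ga=\frac{2(d-1)}d\,,\qquad\Gamma=(d+1)\,\Ga .
\end{equation}

\begin{remark}
The second part of Corollary 8 in \cite{BL} asserts equality in \eqref{eq:old} at all times when
the initial state commutes with all the constant coefficients. In this example
$\eta_0=\openone/d$ commutes with everything, yet equality fails. That statement therefore needs
a further hypothesis. For stationary measurements in finite dimension, the exact condition is (c)
in Theorem \ref{th:stat}.
\end{remark}

\end{document}
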